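\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\O}{\mathbb{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\uE}{\underline{\mathbb{E}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cBv}{\check{\mathscr{B}}}
\newcommand{\Gv}{{\check G}}
\newcommand{\Bv}{{\check B}}
\newcommand{\Pv}{{\check P}}
\newcommand{\Tv}{{\check T}}
\newcommand{\piv}{{\check\pi}}
\newcommand{\dv}{{\check\delta}}
\newcommand{\iv}{{\check\imath}}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\Tilt}{\mathsf{Tilt}}
\newcommand{\Parity}{\mathsf{Parity}}
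\newcommand{\BS}{\mathsf{BS}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cEv}{\check{\mathcal{E}}}
\newcommand{\cFv}{\check{\mathcal{F}}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\us}{{\underline{s}}}
\newcommand{\ut}{{\underline{t}}}
\newcommand{\uu}{{\underline{u}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\UU}{\mathrm{U}(1)}
\newcommand{\simto}{\xrightarrow{\sim}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Tilting and parity sheaves on flag varieties]{Tilting and parity sheaves on flag varieties:\\ a short proof of the Achar--Riche theorem}
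\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Achar and Riche that, in good characteristic, parity complexes on a flag variety form a graded version of the tilting perverse sheaves on the Langlands dual flag variety. The proof covers integral coefficients and extension of scalars. Its main tool is a wall-crossing functor defined by integration over a closed disc with one boundary point removed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Achar and Riche~\cite{ar} constructed a functor from parity complexes on a flag variety to tilting perverse sheaves on the dual flag variety which behaves like the functor forgetting a grading. This result is the basis of their modular Koszul duality. Here we prove their theorem in full by elementary topological arguments, and remove their hypothesis that the residue field has more than two elements.

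\subsection{Some notation}

We fix a connected complex reductive group $G$ with a Borel subgroup $B$ and a maximal torus $T\subset B$, and write $\Gv\supset\Bv\supset\Tv$ for the Langlands dual triple. The flag varieties $\cB=G/B$ and $\cBv=\Gv/\Bv$ are stratified by the Schubert cells
\[
i_w\colon\cB_w\hookrightarrow\cB,\qquad \iv_w\colon\cBv_w\hookrightarrow\cBv,
\]
indexed by the common Weyl group $W$. The length of $w$ is $|w|$, and $w_0$ is the longest element.

Let $\ell$ be a prime, let $\O$ be the ring of integers of a finite extension $\K$ of $\Q_\ell$, and let $\F$ be its residue field. The letter $\E$ stands for $\K$, $\O$ or $\F$. We write $\Db_{(B)}(\cB,\E)$ and $\Db_{(\Bv)}(\cBv,\E)$ for the derived categories of complexes constructible along the cells, $\Tilt_{(B)}(\cB,\E)$ for the tilting perverse sheaves in the first, and $\Parity_{(\Bv)}(\cBv,\E)$ for the parity complexes in the second.

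\subsection{Known results}
\label{ss:known}

The proof in~\cite{ar} follows the method of Soergel~\cite{so1,so2} and Bezrukavnikov--Yun~\cite{by}: two functors $\bH$ and $\bV$ identify the two sides with categories of Soergel modules. For $\bH$ it relies on the full faithfulness theorem of Achar--Rider~\cite[Theorem~4.1]{arider}, which adapts an argument of Ginzburg~\cite{gi}, and on Demazure's integral invariant theory~\cite{de}. For $\bV$ it passes to \'etale sheaves in positive characteristic, builds wall-crossing functors by Whittaker averaging, and deduces their key property from the characteristic~$0$ Koszul dualities of~\cite{by}.

The tilting side has since been treated more directly. Bezrukavnikov--Riche~\cite{br} work over a field, in a completed category of pro-sheaves on the base affine space, and compute the endomorphisms of the big tilting sheaf with the help of results of Kostant--Kumar. Taylor~\cite{ta} replaces pro-sheaves by sheaves of infinite rank, proves that a vanishing cycles functor is monoidal, and computes these endomorphisms by localization on the dual torus. Eberhardt--Eteve~\cite{ee} extend the resulting description to Kac--Moody groups and integral coefficients. These papers prove more about tilting sheaves than we need, but to obtain the theorem of~\cite{ar} from them one must still supply the parity side and compare additive with multiplicative Soergel modules. The duality of~\cite{amrw} concerns \emph{mixed} tilting sheaves, which are complexes of parity sheaves by definition, and so is a different statement.

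\subsection{Main result}

For $\ell$ good for $G$ we construct a functor
\[
\nu\colon\Parity_{(\Bv)}(\cBv,\E)\to\Tilt_{(B)}(\cB,\E)
\]
with all the properties listed in~\cite[Theorem~2.1]{ar}; see Theorem~\ref{thm:main}. We use none of the results in~\S\ref{ss:known}. In particular we need no monoidal category of sheaves, and we never compute the endomorphisms of the big tilting sheaf. Two observations take their place.

\begin{enumerate}
\item For a simple reflection $s$, the matrices of $\mathrm{SU}(2)$ with nonnegative real lower left entry form a closed disc, which maps to $G$. Remove the identity, a boundary point, and integrate the translates of a sheaf over what is left. This defines a wall-crossing functor $\xi_s$. Rotating the disc shows that the monodromy on $\xi_s\cF$ satisfies a quadratic equation, and this equation says that $\xi_s$ is linear over $s$-invariant functions (Proposition~\ref{prop:linear}).
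\item A Bott--Samelson parity complex is an iterated extension of shifted constant sheaves on closed unions of cells (Lemma~\ref{lem:filtration}). Over $\K$ the cohomology of each piece is a cyclic module. This bounds the ranks of the $\Hom$-spaces between Bott--Samelson modules, and this one bound shows that both $\bH$ and $\bV$ are full.
\end{enumerate}

We do not know an earlier source for these two arguments. The other ideas are borrowed, although we include their proofs. The use of $\bH$ and $\bV$, and the deduction of fullness from faithfulness by counting ranks, go back to Soergel~\cite{so1,so2}. Our treatment of the big tilting sheaf and of the faithfulness of $\bV$ is modelled on~\cite[\S2.1]{bbm}. The idea of an equivariant substitute for the logarithm, and the reduction to the skyscraper sheaf in Proposition~\ref{prop:V-xi}, come from~\cite[\S5.3, \S5.9]{ar}. The functor $\xi_s$ plays the role of its namesake in~\cite{ar}, and of convolution with the rank one tilting sheaves of~\cite{by,br,ta}. Using a closed half-plane in place of an Artin--Schreier sheaf is familiar from the Fourier--Sato transform~\cite[\S3.7]{ks}, and Nadler~\cite{na} obtained tilting sheaves from real constructible kernels by a different construction.

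\subsection{Further notation and conventions}

Sheaves are taken in the classical topology and sheaf functors are derived. For $Z$ locally closed, $\uE_Z$ is the constant sheaf on $Z$ extended by zero. The skyscraper sheaves at the base points of $\cB$ and $\cBv$ are $\delta$ and $\dv$. A simple reflection $s$ determines minimal parabolic subgroups and $\bP^1$-bundles
\[
\pi_s\colon\cB\to G/P_s,\qquad \piv_s\colon\cBv\to\Gv/\Pv_s.
\]
A complex $\cF$ is \emph{filtered by} a list of objects if these are the cones of a chain of morphisms $0\to\cF_1\to\dots\to\cF_n=\cF$. When the objects are perverse, this is a filtration by perverse subsheaves.

We put $\Hom^\bullet(\cF,\cG)=\bigoplus_n\Hom(\cF,\cG[n])$, and write $\E(-)$ for derived extension of scalars from $\O$ to $\E$. On constructible complexes it commutes with the sheaf operations, including $R\Hom$. Hence
\begin{equation}
\label{eqn:scalars}
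\E\otimes_\O\Hom^\bullet(\cF,\cG)\simto\Hom^\bullet(\E(\cF),\E(\cG))
\quad\text{if $\Hom^\bullet(\cF,\cG)$ is $\O$-free.}
\end{equation}

Besides the standard theory of constructible and perverse sheaves, we quote three results: the classification of parity sheaves (\S\ref{ss:parity}), Borel's description of the rational cohomology of $\cBv$ (\S\ref{ss:cohomology}), and a fact about graded algebras (\S\ref{ss:end}).

\subsection{Contents}

The theorem is stated in Section~\ref{sec:main}. Section~\ref{sec:modules} contains the algebra we need. Sections~\ref{sec:H} and~\ref{sec:V} describe the morphisms between Bott--Samelson objects on the parity side and on the tilting side, and Section~\ref{sec:proof} combines the two descriptions.

\section{Main result}
\label{sec:main}

\subsection{Background on tilting sheaves}
\label{ss:tilting}

The standard and costandard objects
\[
\Delta_w=i_{w!}\uE_{\cB_w}[|w|],\qquad\nabla_w=i_{w*}\uE_{\cB_w}[|w|]
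\]
are perverse, as are their analogues on $G/P_s$; see~\cite[Corollaire~4.1.3]{bbd} and, over $\O$,~\cite[Lemma~2.1.2]{rsw}. The $\Delta_w$ generate the triangulated category $\Db_{(B)}(\cB,\E)$, which is Krull--Schmidt~\cite[\S2.1]{jmw}.

An object $\cT$ is \emph{tilting} if it is filtered by standard objects and also by costandard objects. Equivalently, each $i_w^*\cT$ and each $i_w^!\cT$ is a direct sum of copies of $\uE_{\cB_w}[|w|]$, so direct summands of tilting objects are tilting. By adjunction $\Hom^\bullet(\Delta_v,\nabla_w)$ is $\E$ in degree $0$ if $v=w$, and is zero otherwise. For tilting $\cT$ and $\cT'$ it follows that $\Hom^\bullet(\cT,\cT')$ is free and concentrated in degree $0$, with
\begin{equation}
\label{eqn:hom-tilt}
\rk\Hom(\cT,\cT')=\sum_{v\in W}(\cT:\Delta_v)(\cT':\nabla_v),
\end{equation}
where the parentheses denote multiplicities in the filtrations.

We denote by $\cT_w$ an indecomposable tilting object supported on $\overline{\cB_w}$ with $i_w^*\cT_w\cong\uE_{\cB_w}[|w|]$. Its existence is well known, and is reproved in~\S\ref{ss:xi}. We recall why it is unique. If $\cT$ is tilting and $\cB_w$ is open in its support, then $\cT\to i_{w*}i_w^*\cT$ is surjective with kernel filtered by costandard objects. So for any tilting $\cT'$, every morphism $i_w^*\cT'\to i_w^*\cT$ extends to $\cB$. We obtain morphisms $\cT_w\to\cT\to\cT_w$ whose composition is the identity on $\cB_w$, hence a unit of the local ring $\End(\cT_w)$. Thus $\cT_w$ is a summand of $\cT$. This proves uniqueness, and also that every indecomposable tilting object is some $\cT_w$.

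\subsection{Background on parity sheaves}
\label{ss:parity}

For $\cFv$ in $\Db_{(\Bv)}(\cBv,\E)$ we abbreviate
\[
\bH(\cFv)=\bH^\bullet(\cBv,\cFv),\qquad \bH_v(\cFv)=\bH^\bullet(\cBv_v,\iv_v^*\cFv).
\]
The second module is the total cohomology of the stalk at any point of $\cBv_v$. A complex is \emph{even} if all its stalks and costalks have free cohomology lying in even degrees. A \emph{parity complex} is one of the form $\cFv\oplus\cFv'[1]$ with $\cFv$ and $\cFv'$ even.

Put $\vartheta_s=\piv_s^*\piv_{s*}[1]$. This functor is its own left and right adjoint, because $\piv_s$ is proper and $\piv_s^!\cong\piv_s^*[2]$. For a word $\us=(s_1,\dots,s_n)$ in the simple reflections put
\[
\cEv(\us)=\vartheta_{s_n}\cdots\vartheta_{s_1}\dv.
\]
We use the following facts from~\cite[\S2.2, \S4.1]{jmw}. The category $\Parity_{(\Bv)}(\cBv,\E)$ is Krull--Schmidt and contains all $\cEv(\us)$. Its indecomposable objects are the shifts of objects $\cEv_w$, $w\in W$, where $\cEv_w$ has support $\overline{\cBv_w}$ and restricts to $\uE_{\cBv_w}[|w|]$ on $\cBv_w$. If $\us$ is a reduced word for $w$, then $\cEv(\us)$ is the direct sum of $\cEv_w$ and of shifts of objects $\cEv_v$ with $v<w$.

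\subsection{Statement}

Recall that $\ell$ is \emph{good} unless $\ell=2$ and the root system has a component not of type $\mathbf A$, or $\ell=3$ and it has a component of exceptional type, or $\ell=5$ and it has a component of type $\mathbf E_8$. For $\#\F>2$ the following is~\cite[Theorem~2.1]{ar}.

\begin{thm}
\label{thm:main}
Suppose that $\ell$ is good for $G$. There are additive functors
\[
\nu_\E\colon\Parity_{(\Bv)}(\cBv,\E)\to\Tilt_{(B)}(\cB,\E)\qquad(\E=\K,\O,\F)
\]
and isomorphisms $\varepsilon\colon\nu_\E\circ[1]\simto\nu_\E$ with the following properties.
\begin{enumerate}
\item For all parity complexes $\cEv,\cFv$, the map $\Hom^\bullet(\cEv,\cFv)\to\Hom(\nu_\E\cEv,\nu_\E\cFv)$ given by $\nu_\E$ and $\varepsilon$ is bijective.
\item $\nu_\E(\cEv_w)\cong\cT_{w^{-1}}$ for all $w\in W$.
\item $(\nu_\E\cEv:\nabla_v)=\rk\bH_{v^{-1}}(\cEv)$ for all parity complexes $\cEv$ and all $v\in W$.
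\item There are isomorphisms of functors $\K(-)\circ\nu_\O\cong\nu_\K\circ\K(-)$ and $\F(-)\circ\nu_\O\cong\nu_\F\circ\F(-)$.
\end{enumerate}
\end{thm}

\section{Soergel modules}
\label{sec:modules}

\subsection{Additional notation and conventions}

Theorem~\ref{thm:main} involves only the root system of $G$. We may therefore assume, as in~\cite{ar}, that $G$ is a product of general linear groups and of adjoint simple groups not of type $\mathbf A$. We also assume that $\ell$ is good; this is needed only for Lemma~\ref{lem:log}.

Let $\bfY=X_*(T)=X^*(\Tv)$ and $\fh=\O\otimes_\Z\bfY$. The group $W$ acts on the two integral domains
\[
S=\mathrm{Sym}_\O(\fh),\qquad R=\O[\bfY]=\bigoplus_{\lambda\in\bfY}\O e^\lambda.
\]
Whenever a simple reflection $s$ is fixed, $\alpha$ is the corresponding simple root of $G$, and $\varpi\in\bfY$ is an element with $\langle\alpha,\varpi\rangle=1$. Such an element exists by our choice of $G$. We have $\bfY=\bfY^s\oplus\Z\varpi$, where $\bfY^s=\ker\alpha$ contains $\varpi+s\varpi$.

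\begin{lem}
\label{lem:invariants}
\begin{enumerate}
\item The $\O$-algebra $R^s$ is generated by $e^\varpi+e^{s\varpi}$ and the $e^\lambda$ with $\lambda\in\bfY^s$.
\item The $S^s$-module $S$ is free with basis $1,\varpi$, and the endofunctor $S\otimes_{S^s}(-)$ of $S$-modules is self-adjoint.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $R'\subset R^s$ be the subalgebra generated by these elements, and let $x=e^\varpi$. The polynomial $(X-x)(X-sx)$ has coefficients in $R'$, and its constant term is a unit of $R'$. Hence $R=R'[x^{\pm1}]=R'+R'x$. If $a+bx$ is invariant, with $a,b\in R'$, then $b(x-sx)=0$, so $b=0$.

(2) In the same way $S=S^s\oplus S^s\varpi$. The linear form ``coefficient of $\varpi$'' is a basis of the $S$-module $\Hom_{S^s}(S,S^s)$. So induction and coinduction from $S^s$ to $S$ are isomorphic, which gives the adjunction.
\end{proof}

\subsection{Bott--Samelson modules}

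We view $\O=S/\fh S$ as an $S$-module. For a word $\us=(s_1,\dots,s_n)$ we define an ungraded $S$-module, free of rank $2^n$ over $\O$, and integers $m_\us(v)$, by
\[
\BS(\us)=S\otimes_{S^{s_n}}\cdots\otimes_{S^{s_2}}S\otimes_{S^{s_1}}\O,\qquad
(1+s_1)\cdots(1+s_n)=\sum_{v\in W}m_\us(v)\,v,
\]
the second equality being in $\Z[W]$. Given another word $\ut=(t_1,\dots,t_k)$, put $\us\,\ut^{-1}=(s_1,\dots,s_n,t_k,\dots,t_1)$ and
\begin{equation}
\label{eqn:N}
N(\us,\ut):=\sum_{v\in W}m_\us(v)\,m_\ut(v)=m_{\us\,\ut^{-1}}(e).
\end{equation}
Lemma~\ref{lem:invariants}(2) gives
\begin{equation}
\label{eqn:BS-adj}
\Hom_S(\BS(\us),\BS(\ut))\cong\Hom_S(\BS(\us\,\ut^{-1}),\O).
\end{equation}

Both of our full faithfulness statements will come from the next lemma.

\begin{lem}
\label{lem:nakayama}
Let $f\colon M\to M'$ be a morphism of free $\O$-modules of finite rank. If $\F\otimes_\O f$ is injective and $\rk M'\le\rk M$, then $f$ is an isomorphism.
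\end{lem}

\begin{proof}
The map $\F\otimes_\O f$ is bijective, so the ranks agree and $\det f$ is a unit.
\end{proof}

\section{Parity sheaves and the functor $\bH$}
\label{sec:H}

\subsection{Cohomology of Bott--Samelson complexes}
\label{ss:cohomology}

First Chern classes of line bundles define an algebra morphism $c\colon S\to\bH^\bullet(\cBv;\O)$, through which $\bH$ takes values in $S$-modules for each $\E$. Borel's theorem~\cite{bo,bgg} says that \emph{after tensoring with $\K$} the morphism $c$ is surjective and sends $S^s$ onto the image of $\piv_s^*$.

\begin{lem}
\label{lem:H-theta}
There is an isomorphism of functors $S\otimes_{S^s}\bH(-)\simto\bH\circ\vartheta_s$. In particular $\bH(\cEv(\us))\cong\E\otimes_\O\BS(\us)$.
\end{lem}

\begin{proof}
This is Soergel's argument~\cite[Proposition~4.1.1]{so2}. Write $\piv=\piv_s$. The class $c(\varpi)$ has degree $\pm1$ on the fibres of $\piv$, so $1$ and $c(\varpi)$ define an isomorphism $\uE\oplus\uE[-2]\simto\piv_*\uE$. By the projection formula, for a complex $\cG$ on $\Gv/\Pv_s$ the map
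\[
\bH^\bullet(\Gv/\Pv_s,\cG)^{\oplus2}\to\bH(\piv^*\cG),\qquad(a,b)\mapsto\piv^*a+\varpi\cdot\piv^*b
\]
is bijective. For $\cG=\underline{\O}$ this shows that the image of $\piv^*$ is a direct summand of the free $\O$-module $\bH^\bullet(\cBv;\O)$. It contains $c(S^s)$, since it does so over $\K$. Therefore, for $\cG=\piv_*\cFv$, the map $\piv^*\colon\bH(\cFv)\to\bH(\piv^*\piv_*\cFv)$ is $S^s$-linear. We conclude by Lemma~\ref{lem:invariants}(2).
\end{proof}

\subsection{A filtration by constant sheaves}

\begin{lem}
\label{lem:filtration}
If $\us$ has length $n$, then $\cEv(\us)[-n]$ is filtered by objects $\uE_Z[-2k]$, where $k\ge0$ and $Z$ is a nonempty closed union of cells.
\end{lem}

\begin{proof}
This holds for $\dv$, so it is enough to filter $\piv_s^*\piv_{s*}\uE_Z$ in this way. A fibre of $\piv_s$ meets two cells, one in a point and the other in an affine line. As $Z$ is closed, it meets the fibre in the empty set, a point, or the whole fibre. By proper base change, the morphism
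\[
\cH^i(\piv_s^*\piv_{s*}\uE_{\cBv})\to\cH^i(\piv_s^*\piv_{s*}\uE_Z)
\]
is therefore surjective, and the stalks of its target are $\E$ or $0$. Its source is $\uE_{\cBv}$ for $i=0,2$ and is zero otherwise. For $i=0,2$ the target is thus $\uE_{Z_i}$, where $Z_i$ is the support of the image of the section $1$. This is a closed union of cells. The truncation triangle gives the filtration, once any empty $Z_i$ is omitted.
\end{proof}

\begin{cor}
\label{cor:filtration}
Let $\us$ and $\ut$ be words.
\begin{enumerate}
\item For $v\in W$, the module $\bH_v(\cEv(\us))$ is free of rank $m_\us(v)$.
\item The restriction map $\bH(\cEv(\us))\to\bH_e(\cEv(\us))$ is surjective.
\item The free $\O$-module $\Hom_S(\BS(\us),\BS(\ut))$ has rank at most $N(\us,\ut)$.
\end{enumerate}
\end{cor}

\begin{proof}
The objects $\uE_Z[-2k]$ have their stalks and their global cohomology in even degrees. So the long exact sequences for $\bH$ and $\bH_v$ attached to the filtration of Lemma~\ref{lem:filtration} break into short exact sequences.

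(1) The stalks of $\cEv(\us)[-n]$ are free and lie in even degrees, so their ranks are their Euler characteristics $\chi_v$. The description of the fibres of $\piv_s$ gives $\chi_v(\piv_s^*\piv_{s*}\cFv)=\chi_v(\cFv)+\chi_{vs}(\cFv)$, which is the recursion satisfied by $m_\us(v)$.

(2) Each $Z$ contains the base point, so $\bH(\uE_Z)\to\bH_e(\uE_Z)=\E$ is surjective. The claim follows by induction along the filtration.

(3) Put $\uu=\us\,\ut^{-1}$ and take $\E=\K$. Each piece of the filtration of $\cEv(\uu)$ contributes $1$ to the rank of $\bH_e$, so there are $m_\uu(e)=N(\us,\ut)$ pieces. Hence $\K\otimes_\O\BS(\uu)$ has a filtration by submodules with $N(\us,\ut)$ subquotients, each of the form $\bH^\bullet(Z;\K)$. Since the complement of $Z$ is paved by affine spaces, $\bH^\bullet(Z;\K)$ is a quotient of $\bH^\bullet(\cBv;\K)$, and so is a cyclic module by Borel's theorem. Thus $\K\otimes_\O\BS(\uu)$ is generated over $\K\otimes_\O S$ by $N(\us,\ut)$ elements. Now apply~\eqref{eqn:BS-adj}.
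\end{proof}

\subsection{Full faithfulness}

\begin{thm}
\label{thm:H}
Let $\E=\O$. For all words $\us,\ut$, the functor $\bH$ induces an isomorphism
\[
\Hom^\bullet(\cEv(\us),\cEv(\ut))\simto\Hom_S(\BS(\us),\BS(\ut)).
\]
\end{thm}

\begin{proof}
By adjunction the source is $\Hom^\bullet(\cEv(\us\,\ut^{-1}),\dv)$, which is dual to $\bH_e(\cEv(\us\,\ut^{-1}))$. So it is free of rank $N(\us,\ut)$. By Corollary~\ref{cor:filtration}(3) and Lemma~\ref{lem:nakayama}, it is enough to show that our map is injective after tensoring with $\F$. By~\eqref{eqn:scalars}, which applies also to $\bH=\Hom^\bullet(\uE_{\cBv},-)$, this follows from the next claim: for $\E=\F$, a morphism $f\colon\cEv(\us)\to\cEv(\ut)[i]$ with $\bH(f)=0$ is zero.

We prove the claim for all $\us$ by induction on the length of $\ut$. If $\ut$ is empty, $f$ is determined by the linear form $\bH_e(f)$, which vanishes by Corollary~\ref{cor:filtration}(2). Otherwise $\cEv(\ut)=\vartheta_t\cEv(\ut')$ with $\ut'$ shorter. The morphism $f'\colon\vartheta_t\cEv(\us)\to\cEv(\ut')[i]$ adjoint to $f$ is $\vartheta_t(f)$ followed by the counit. Lemma~\ref{lem:H-theta} gives $\bH(\vartheta_tf)=0$, so $\bH(f')=0$. By induction $f'=0$, and hence $f=0$.
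\end{proof}

\section{Tilting perverse sheaves and the functor $\bV$}
\label{sec:V}

\subsection{Statement}

This section proves the counterpart of Theorem~\ref{thm:H}.

\begin{thm}
\label{thm:V}
There are tilting objects $\cT_\E(\us)=\E(\cT_\O(\us))$, indexed by words, with
\begin{equation}
\label{eqn:mult}
(\cT_\E(\us):\Delta_v)=(\cT_\E(\us):\nabla_v)=m_\us(v^{-1})\qquad(v\in W),
\end{equation}
and an $\O$-linear functor $\bV$ from $\Db_{(B)}(\cB,\O)$ to $S$-modules, such that $\bV(\cT_\O(\us))\cong\BS(\us)$ and $\bV$ induces isomorphisms
\[
\Hom(\cT_\O(\us),\cT_\O(\ut))\simto\Hom_S(\BS(\us),\BS(\ut)).
\]
\end{thm}

\subsection{The functors $\xi_s$}
\label{ss:xi}

Fix a simple reflection $s$, and let $\varphi\colon\SL_2(\C)\to P_s$ be a homomorphism attached to the root $\alpha$. Put
\[
\D=\{z\in\C:|z|\le1\},\qquad\D'=\D\smallsetminus\{1\},
\]
and define a continuous map $g\colon\D\to P_s$ by
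\[
g(z)=\varphi\begin{pmatrix}z&-r\\ r&\bar z\end{pmatrix},\qquad r=\sqrt{1-|z|^2}.
\]
For a $P_s$-variety $X$ we have proper maps $a,p\colon\D\times X\to X$ given by $a(z,x)=g(z)x$ and $p(z,x)=x$. We define a triangulated endofunctor of the bounded derived category of all sheaves of $\E$-modules on $X$ by
\[
\xi_s\cF=a_!(\uE_{\D'}\boxtimes\cF)[1].
\]
It commutes with extension of scalars. Since $g(1)=1$, the exact sequence $\uE_{\D'}\hookrightarrow\uE_\D\twoheadrightarrow\uE_{\{1\}}$ gives a functorial distinguished triangle
\begin{equation}
\label{eqn:triangle}
\cF\xrightarrow{\ \eta\ }\xi_s\cF\xrightarrow{\ \kappa\ }a_!p^*\cF[1]\xrightarrow{[1]}.
\end{equation}

\begin{lem}
\label{lem:formal}
The functor $\xi_s$ commutes with $f^*$, $f_!$ and $f_*$ for every $P_s$-equivariant morphism $f$. If $X$ is a point, then $\xi_s=0$.
\end{lem}

\begin{proof}
The square formed by $f$, $\id_\D\times f$ and the two maps $a$ is cartesian, so base change settles the cases of $f^*$ and $f_!$. The natural morphism $\uE_Z\boxtimes f_*\cF\to(\id_\D\times f)_*(\uE_Z\boxtimes\cF)$ is invertible for $Z=\{1\}$, and for $Z=\D$ because $\D$ is locally contractible. It is therefore invertible for $Z=\D'$. As $a_!=a_*$, this settles the case of $f_*$. Finally $\bH_c^\bullet(\D';\E)=0$, because $\D$ is compact and contracts to the point $1$.
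\end{proof}

\begin{lem}
\label{lem:xi-tilt}
For $w\in W$, the complex $\xi_s\Delta_w$ is filtered by $\Delta_w$ and $\Delta_{sw}$, and $\xi_s\nabla_w$ is filtered by $\nabla_w$ and $\nabla_{sw}$, each occurring once. In particular $\xi_s$ preserves $\Db_{(B)}(\cB,\E)$ and $\Tilt_{(B)}(\cB,\E)$.
\end{lem}

\begin{proof}
We first work on $P_s/B=\bP^1$. Here $\xi_s\delta=\gamma_*\uE_{\D'}[1]$, where $\gamma(z)=g(z)B=[z:r]$. The map $\gamma$ sends the boundary circle to the base point, and the open disc homeomorphically onto $\cB_s$. The stalk of $\xi_s\delta$ at the base point is thus the compactly supported cohomology of an open arc, shifted by $1$, that is, $\E$ in degree $0$. Moreover $\uE_\D$ is the $*$-extension of the constant sheaf on the open disc, so $\gamma_*\uE_\D[1]=\nabla_s$. Restriction to the base point and~\eqref{eqn:triangle} now give triangles
\begin{equation}
\label{eqn:rank-one}
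\Delta_s\to\xi_s\delta\to\delta\xrightarrow{[1]},\qquad\delta\to\xi_s\delta\to\nabla_s\xrightarrow{[1]}.
\end{equation}
By Lemma~\ref{lem:formal} we have $\xi_s\uE_{\bP^1}=0$. The triangles $\delta\to\Delta_s\to\uE_{\bP^1}[1]$ and $\uE_{\bP^1}[1]\to\nabla_s\to\delta$ then show that $\xi_s\Delta_s\cong\xi_s\delta\cong\xi_s\nabla_s$. This proves the lemma for $w\in\{e,s\}$.

In general, write $\{w,sw\}=\{v,sv\}$ with $v<sv$. The Bruhat decomposition identifies $\cB_v\cup\cB_{sv}$ with $P_s\times^B\cB_v$. Let $j$ be its inclusion in $\cB$ and $q$ its projection to $P_s/B$. Both maps are $P_s$-equivariant, and $q$ is smooth. The functor $j_!q^*[|v|]$ sends $\delta,\Delta_s$ to $\Delta_v,\Delta_{sv}$, and the functor $j_*q^*[|v|]$ sends $\delta,\nabla_s$ to $\nabla_v,\nabla_{sv}$. Both functors commute with $\xi_s$, so the general case follows.
\end{proof}

For $\us=(s_1,\dots,s_n)$ we put
\[
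\cT_\E(\us)=\xi_{s_n}\cdots\xi_{s_1}\delta.
\]
By Lemma~\ref{lem:xi-tilt} this object is tilting, and its multiplicities are the coefficients of $(1+s_n)\cdots(1+s_1)$. This proves~\eqref{eqn:mult}. If $\us$ is a reduced word for $w$, then $m_\us(w)=1$, and $m_\us(v)=0$ unless $v\le w$. Hence $\cT_{w^{-1}}$ exists and is a summand of $\cT_\E(\us)$.

\subsection{Monodromy}

We recall Verdier's construction~\cite{ve}; see also~\cite[\S2]{br}. Let the circle $\UU$ act on a locally compact space $X$, and define $\theta,\mathrm{pr}\colon\R\times X\to X$ by $\theta(u,x)=e^{2\pi iu}x$ and $\mathrm{pr}(u,x)=x$. The functor $\mathrm{pr}^*$ is fully faithful. So the complexes $\cF$ for which $\theta^*\cF$ lies in its essential image form a triangulated category, and for such $\cF$ there is a unique isomorphism $\theta^*\cF\simto\mathrm{pr}^*\cF$ that is the identity at $u=0$. Its restriction to $u=1$ is an automorphism of $\cF$, the \emph{monodromy}. By full faithfulness and base change:
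\begin{enumerate}
\item[(a)] monodromy commutes with all morphisms between such complexes;
\item[(b)] if $f$ is equivariant, then $f^*$ and $f_!$ carry the monodromy of $\cF$ to that of $f^*\cF$ and $f_!\cF$.
\end{enumerate}

Each $\lambda\in\bfY$ defines a circle action on $\cB$. By (b) the monodromy of $\Delta_w$ is defined and trivial. Hence every $\cF$ in $\Db_{(B)}(\cB,\E)$ has a monodromy $\mu_\cF(e^\lambda)$. Running the construction with $\R\otimes_\Z\bfY$ in place of $\R$ shows that it is multiplicative in $\lambda$. We obtain an $\O$-algebra morphism
\[
\mu_\cF\colon R\to\End(\cF).
\]

\begin{prop}
\label{prop:linear}
For $\cF$ in $\Db_{(B)}(\cB,\E)$ and $\rho\in R^s$, we have $\mu_{\xi_s\cF}(\rho)=\xi_s(\mu_\cF(\rho))$.
\end{prop}

\begin{proof}
Put $\mu'=\mu_{\xi_s\cF}$ and $\mu''=\xi_s\circ\mu_\cF$. These are algebra morphisms $R\to\End(\xi_s\cF)$, and their images commute by (a). It suffices to compare them on the generators of Lemma~\ref{lem:invariants}(1).

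Let $\lambda\in\bfY$, $\zeta\in\UU$ and $\omega=\zeta^{\langle\alpha,\lambda\rangle}$. Since $(s\lambda)(\zeta)^{-1}=\lambda(\zeta)^{-1}\alpha^\vee(\omega)$, we have
\[
\lambda(\zeta)\,g(z)\,(s\lambda)(\zeta)^{-1}
=\varphi\left(\begin{pmatrix}z&-\omega r\\ \bar\omega r&\bar z\end{pmatrix}\begin{pmatrix}\omega&0\\0&\bar\omega\end{pmatrix}\right)=g(\omega z).
\]
So $a\colon\D\times\cB\to\cB$ is equivariant when the circle acts on the target through $\lambda$, and on the source by
\[
\zeta\cdot(z,b)=\bigl(\zeta^{\langle\alpha,\lambda\rangle}z,\ (s\lambda)(\zeta)\,b\bigr).
\]
If $\lambda\in\bfY^s$ this action preserves $\D'\times\cB$, and (b) gives $\mu'(e^\lambda)=\mu''(e^\lambda)$.

Now take $\lambda=\varpi$, and put $x=e^\varpi$ and $y=e^{s\varpi}$. By (b), the monodromy of $a_!p^*\cF$ for $\varpi$ is $a_!p^*(\mu_\cF(y))$. By (a) and the functoriality of~\eqref{eqn:triangle}, we get
\[
\kappa\circ\bigl(\mu'(x)-\mu''(y)\bigr)=0,\qquad\bigl(\mu'(x)-\mu''(x)\bigr)\circ\eta=0.
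\]
The first equation shows that $\mu'(x)-\mu''(y)$ factors through $\eta$. The second then gives
\[
0=\bigl(\mu'(x)-\mu''(x)\bigr)\bigl(\mu'(x)-\mu''(y)\bigr)=\mu'(x)^2-\mu'(x)\,\mu''(x+y)+\mu''(xy).
\]
Since $\varpi+s\varpi\in\bfY^s$, the last term is $\mu'(x)\mu'(y)$. Dividing by the unit $\mu'(x)$, we find $\mu'(x+y)=\mu''(x+y)$.
\end{proof}

\begin{lem}
\label{lem:nontrivial}
If $\E=\F$, then $\mu_{\xi_s\delta}(e^\varpi)\ne\id$.
\end{lem}

\begin{proof}
Let $\Psi$ and $\Phi$ be the nearby and vanishing cycles of the perverse sheaf $\xi_s\delta$ at the base point of $\bP^1$. The cocharacter $\varpi$ rotates the affine coordinate at this point with weight $-1$. Hence $\mu_{\xi_s\delta}(e^\varpi)$ induces on $\Phi$ the classical monodromy $M$ or its inverse. Recall from~\cite[\S8.6]{ks} the maps $\mathrm{can}\colon\Psi\to\Phi$ and $\mathrm{var}\colon\Phi\to\Psi$. They satisfy $\mathrm{can}\circ\mathrm{var}=1-M$, the kernel of $\mathrm{can}$ is $H^{-1}$ of the stalk, and the cokernel of $\mathrm{var}$ is $H^1$ of the costalk. By~\eqref{eqn:rank-one} the stalk and costalk lie in degree $0$, and $\Psi\cong\F$. So $\mathrm{var}$ is a surjection onto a nonzero space and $\mathrm{can}$ is injective. Thus $M\ne1$.
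\end{proof}

\subsection{A substitute for the logarithm}

Let $\fm\subset R$ be the augmentation ideal. We identify $\fh$ with $\fm/\fm^2$ by $\lambda\mapsto e^\lambda-1$.

\begin{lem}
\label{lem:log}
The projection $\fm\to\fh$ has a $W$-equivariant $\O$-linear section $L$.
\end{lem}

\begin{proof}
We may treat the factors of $G$ separately. For $\GL_n$, the group $W$ permutes a basis $(\epsilon_i)$ of $\bfY$, and we put $L(\epsilon_i)=e^{\epsilon_i}-1$.

In types $\mathbf B$, $\mathbf C$ and $\mathbf D$, the group $W$ acts by signed permutations on a basis $(\epsilon_i)$ of a sublattice of index at most $2$ in $\bfY$. Since $\ell\ne2$ this is a basis of $\fh$, and we put $L(\epsilon_i)=\frac12(e^{\epsilon_i}-e^{-\epsilon_i})$.

In types $\mathbf G_2,\mathbf F_4,\mathbf E_6,\mathbf E_7,\mathbf E_8$ the Coxeter number $h$ is $6,12,12,18,30$ respectively, so $2h\in\O^\times$. We put
\[
L(\lambda)=\frac1{2h}\sum_\beta\langle\beta,\lambda\rangle\,(e^{\beta^\vee}-1),
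\]
where $\beta$ runs over all roots. The endomorphism $\lambda\mapsto\sum_\beta\langle\beta,\lambda\rangle\beta^\vee$ of the irreducible $W$-module $\C\otimes_\Z\bfY$ is a scalar. There are $h\cdot\rk\bfY$ roots and each contributes $2$ to the trace, so this scalar is $2h$. Hence $L$ is a section.
\end{proof}

We extend $L$ to a $W$-equivariant algebra morphism $L\colon S\to R$. It sends $S^s$ into $R^s$.

\subsection{The functor $\bV$}

Let $\cP$ be the object $\cT_{w_0}$ with coefficients in $\O$. For $\cF$ in $\Db_{(B)}(\cB,\E)$ put
\[
\bV(\cF)=\Hom(\E(\cP),\cF).
\]
The ring $R$ acts on $\bV(\cF)$ through $\mu_\cF$, and $S$ acts through $\mu_\cF\circ L$. By (a), $\bV$ is a cohomological functor to modules over either ring.

\begin{lem}
\label{lem:V}
\begin{enumerate}
\item For every simple reflection $t$, the functor $\bV$ vanishes on all objects of the form $\pi_t^*\cG$.
\item For $w\in W$, the modules $\bV(\Delta_w[n])$ and $\bV(\nabla_w[n])$ are zero if $n\ne0$. For $n=0$ they are free of rank one over $\E$ and killed by $\fm$.
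\item If $\E=\F$, then $\bV$ is faithful on $\Tilt_{(B)}(\cB,\F)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose a reduced word $\us$ for $w_0$ with $s_1=t$, so that $\cP$ is a summand of $\xi_{s_n}\cdots\xi_{s_2}\xi_t\delta$. The map $\pi_t$ is $G$-equivariant and sends $P_t/B$ to a point. By Lemma~\ref{lem:formal}, $\pi_{t!}$ commutes with every $\xi_{s_i}$ and kills $\xi_t\delta$. Hence $\pi_{t!}\cP=0$. The claim follows by adjunction, as $\pi_t^*\cong\pi_t^![-2]$.

(2) If $wt<w$, then $\cB_w\cup\cB_{wt}$ is the preimage of a cell of $G/P_t$, and $\cB_{wt}$ is a smooth divisor in it. Let $\cG$ and $\cG'$ be the standard and costandard objects of that cell. There are triangles
\begin{equation}
\label{eqn:steps}
\Delta_{wt}\to\Delta_w\to\pi_t^*\cG[1]\xrightarrow{[1]},\qquad\pi_t^*\cG'[1]\to\nabla_w\to\nabla_{wt}\xrightarrow{[1]}.
\end{equation}
By (1) and induction on $|w|$, all the modules in question are isomorphic to $\bV(\delta[n])$, which is killed by $\fm$. One of them is $\bV(\nabla_{w_0}[n])=\bH^n(\cB_{w_0};\E)$, which gives their value.

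(3) The simple perverse sheaves are $\delta$ and the $\IC_w$ with $w\ne e$. Each of the latter has the form $\pi_t^*\cG[1]$ with $\cG$ perverse: take $t$ with $wt<w$. By (1) and (2), $\bV$ kills the nonzero shifts of all simple objects, so it is exact on perverse sheaves.

For $v\in W$, the complex $\pi_{t*}\Delta_v=\pi_{t!}\Delta_v$ is a standard object of $G/P_t$ placed in perverse degree $0$ or $1$. So for $w\neq e$, with $t$ and $\cG$ as above,
\[
\Hom(\IC_w,\Delta_v)=\Hom(\cG,\pi_{t*}\Delta_v[-1])=0.
\]
It follows that $\delta$ is the only simple object that can embed in a tilting object. If $f$ is a nonzero morphism of tilting objects, its image therefore contains $\delta$. By exactness, the image of $\bV(f)$ contains $\bV(\delta)\ne0$.
\end{proof}

\begin{prop}
\label{prop:V-xi}
On $\Db_{(B)}(\cB,\O)$ there is an isomorphism of functors
\[
S\otimes_{S^s}\bV(-)\simto\bV\circ\xi_s.
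\]
\end{prop}

\begin{proof}
We first describe $\bV(\xi_s\delta)$. By~\eqref{eqn:rank-one} and Lemma~\ref{lem:V}(2), it is free of rank $2$ over $\O$ and killed by $\fm^2$. So $\varpi\in S$ acts on it as $e^\varpi-1$, an operator of square zero. This operator remains nonzero after tensoring with $\F$, by~\eqref{eqn:scalars} and Lemmas~\ref{lem:nontrivial} and~\ref{lem:V}(3). Hence $\bV(\xi_s\delta)$ has an $\O$-basis of the form $b,\varpi b$.

Let $\tau\colon\cP\to\delta$ generate $\bV(\delta)$. As $\bV(\delta)$ has rank one, $\tau$ identifies with the adjunction morphism $\cP\to i_{e*}i_e^*\cP$. So it is surjective, and its kernel $\cK$ is filtered by standard objects. Lemmas~\ref{lem:xi-tilt} and~\ref{lem:V}(2) give $\bV(\xi_s\cK[1])=0$. Therefore $b$ lifts to a morphism $\sigma\colon\cP\to\xi_s\cP$ with $\xi_s(\tau)\circ\sigma=b$.

The map $\bV(\cF)\to\bV(\xi_s\cF)$ given by $f\mapsto\xi_s(f)\circ\sigma$ is natural in $\cF$, and it is $S^s$-linear by Proposition~\ref{prop:linear}. It induces a morphism of cohomological functors
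\[
S\otimes_{S^s}\bV(\cF)\to\bV(\xi_s\cF).
\]
For $\cF=\delta$ this morphism sends the basis $1\otimes\tau,\varpi\otimes\tau$ to the basis $b,\varpi b$. For $\cF=\delta[n]$ with $n\ne0$ both sides vanish. They also vanish for $\cF=\pi_t^*\cG$, because $\xi_s\pi_t^*\cG\cong\pi_t^*\xi_s\cG$. By~\eqref{eqn:steps} these objects generate $\Db_{(B)}(\cB,\O)$, and the five lemma completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:V}}

The objects $\cT_\E(\us)$ and formula~\eqref{eqn:mult} were obtained in~\S\ref{ss:xi}. Since $\bV(\delta)\cong S/\fh S$, Proposition~\ref{prop:V-xi} gives $\bV(\cT_\O(\us))\cong\BS(\us)$. Consider the map
\[
\Hom(\cT_\O(\us),\cT_\O(\ut))\to\Hom_S(\BS(\us),\BS(\ut))
\]
induced by $\bV$. Its source is free of rank $N(\us,\ut)$, by~\eqref{eqn:hom-tilt}, \eqref{eqn:N} and~\eqref{eqn:mult}. Its target has at most this rank, by Corollary~\ref{cor:filtration}(3). Tensor the map with $\F$ and compose with the natural map to $\Hom_\F(\F\otimes_\O\BS(\us),\F\otimes_\O\BS(\ut))$. By~\eqref{eqn:scalars} the result is the map induced by $\bV$ over $\F$, which is injective by Lemma~\ref{lem:V}(3). So Lemma~\ref{lem:nakayama} applies. \qed

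\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{Construction of $\nu$}

For each word $\us$ fix isomorphisms of $S$-modules $\bH(\cEv_\O(\us))\cong\BS(\us)\cong\bV(\cT_\O(\us))$. For $\E=\O$, Theorems~\ref{thm:H} and~\ref{thm:V} give isomorphisms of free modules
\begin{equation}
\label{eqn:match}
\Hom^\bullet(\cEv_\E(\us),\cEv_\E(\ut))\simto\Hom(\cT_\E(\us),\cT_\E(\ut))
\end{equation}
that respect identities and composition. We define~\eqref{eqn:match} for $\E=\K$ and $\E=\F$ by extension of scalars, using~\eqref{eqn:scalars}.

Let $\mathsf B_\E$ be the category whose objects are the pairs $(\us,n)$ with $n\in\Z$, and whose morphisms are those between the corresponding complexes $\cEv_\E(\us)[n]$. Then~\eqref{eqn:match} defines a functor
\[
\mathsf B_\E\to\Tilt_{(B)}(\cB,\E),\qquad(\us,n)\mapsto\cT_\E(\us).
\]
By construction it is invariant under the shift and satisfies (1) and (4).

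By~\S\ref{ss:parity}, $\Parity_{(\Bv)}(\cBv,\E)$ is obtained from $\mathsf B_\E$ by adjoining finite direct sums and direct summands. The categories of tilting sheaves are additive and idempotent complete. So our functors, and the natural isomorphisms between them, extend to parity complexes. This yields $\nu_\E$, the isomorphism $\varepsilon$, and property (4). Property (1) is inherited by direct sums and summands.

\subsection{Proof of conditions $(2)$ and $(3)$}
\label{ss:end}

Both sides of (3) are additive in $\cEv$ and invariant under shifts. They agree for $\cEv=\cEv(\us)$, by Corollary~\ref{cor:filtration}(1) and~\eqref{eqn:mult}. If $\us$ is a reduced word for $w$, then $\cEv(\us)$ is the sum of $\cEv_w$ and of shifts of $\cEv_v$ with $v<w$. By induction on $|w|$, property (3) holds for every $\cEv_w$, and hence in general.

By (3), the tilting object $\nu_\E(\cEv_w)$ is supported on $\overline{\cB_{w^{-1}}}$ and has rank one on $\cB_{w^{-1}}$. To prove (2) it remains to see that it is indecomposable. By (1) its endomorphism ring is the graded algebra $A=\Hom^\bullet(\cEv_w,\cEv_w)$, which is finite over $\E$ and whose degree $0$ part is local. Let $\Bbbk$ be the residue field of $\E$. The degree $0$ part of $\Bbbk\otimes_\E A$ is again local, so this algebra is indecomposable as a graded module over itself. By~\cite[Theorem~3.2]{gg}, a finite-dimensional indecomposable graded module over a finite-dimensional $\Z$-graded algebra stays indecomposable when the grading is forgotten. Hence $\Bbbk\otimes_\E A$ has no idempotents other than $0$ and $1$, and by Nakayama's lemma neither has $A$. Thus $\nu_\E(\cEv_w)\cong\cT_{w^{-1}}$. \qed

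\end{document}
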